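# An unknown knapsack capacity costs exactly a factor of two for submodular objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximization of a monotone submodular function in a knapsack of unknown capacity. The best robustness ratio of a deterministic policy was known to lie between 0.357 and 1/2. We prove that it is exactly 1/2, the same as for additive objectives. The proof is a reduction: any list of offline solutions can be turned, in polynomial time, into one policy that is 1/2-competitive against all of them. We also show that randomized policies beat 1/2 for additive objectives. These results answer the two open questions of Kawase, Sumita and Fukunaga. Attaining exactly 1/2 for a general value oracle takes our policy exponential time. In polynomial time we improve 0.357 to 0.381, and we obtain a constant ratio with a deterministic fixed order.

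## 1. Introduction

An instance consists of a set $I$ of $n$ items with sizes $s(e)>0$ and a monotone submodular function $f:2^I\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$, given by a value oracle. We write $s(X)=\sum_{e\in X}s(e)$, $f(e)=f(\{e\})$ and $f(e\mid X)=f(X+e)-f(X)$.

The capacity $C$ is unknown. A *policy* tries items one at a time. An item that fits is packed irrevocably, and an item that does not fit is discarded. The next item may depend on the outcomes so far. If it does not, the policy is *universal*. We allow a policy to stop early, since trying further items can only help.

Let $\mathrm{ALG}(C)$ be the value packed, and let $\mathrm{OPT}(C)=\max\{f(X):s(X)\le C\}$. A policy is *$\alpha$-robust* if $\mathrm{ALG}(C)\ge\alpha\,\mathrm{OPT}(C)$ for every $C$. For randomized policies this is required in expectation.

### Previous results

For additive $f$, Disser, Klimm, Megow and Stiller [2] gave a 1/2-robust universal policy. They also proved that no deterministic policy guarantees more than 1/2, regardless of running time.

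For submodular $f$, Kawase, Sumita and Fukunaga [3] obtained ratio 0.060 deterministically, 0.316 with randomization, and 0.110 with a randomized universal policy. They also showed that randomized policies cannot exceed 8/9, even for additive $f$.

The best previous guarantee is the deterministic ratio 0.357 of Klimm and Knaack [4], which matches Wolsey's greedy algorithm for a known capacity [6]. Münch, Raach and de Vries [5] matched that algorithm with a universal policy, assuming that every item fits into the empty knapsack.

Kawase et al. close with two questions.

1. Do submodular objectives force a deterministic ratio smaller than 1/2?
2. Can a randomized policy beat 1/2 for additive objectives? They attribute this question to [2].

### New results

The main theorem compares a policy with an arbitrary family of reference solutions.

**Theorem 1.** Given an instance and a family $\mathcal F\subseteq2^I$, there is a deterministic policy, running in time polynomial in $n$ and $|\mathcal F|$, with the following property. For every $C>0$ and every $O\in\mathcal F$ whose items each have size at most $C$,
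$$
\mathrm{ALG}(C)\ \ge\ \frac{C}{s(O)+\max\{s(O),C\}}\;f(O). \tag{1}
$$

When $s(O)\le C$, the factor in (1) is $C/(s(O)+C)\ge1/2$. Taking $\mathcal F=2^I$ and using the upper bound of [2] answers the first question.

**Corollary 2.** Every monotone submodular instance has a deterministic 1/2-robust policy. The constant 1/2 is best possible.

The only superpolynomial part of this policy is finding good offline solutions.

**Corollary 3.** Suppose that sizes are integers, and that a class of instances has a deterministic polynomial-time $\gamma$-approximation algorithm for known capacities. Then it has a deterministic polynomial-time $(\gamma/2-\varepsilon)$-robust policy for every $\varepsilon>0$.

In particular, every class with a polynomial-time approximation scheme has ratio $1/2-\varepsilon$ in polynomial time. For general submodular functions, a different argument does better than Corollary 3 with $\gamma=1-1/e$.

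**Theorem 4.** Every monotone submodular instance has a deterministic polynomial-time policy with ratio $(3-\sqrt5)/2>0.381$.

The next theorem answers the second question and improves the upper bound 8/9.

**Theorem 5.** For additive objectives, there is a randomized polynomial-time 0.533-robust policy. No ratio larger than $1/(2-\ln2)<0.766$ can be guaranteed.

Finally, a constant ratio needs no adaptivity, no randomness and no assumption on the capacity.

**Theorem 6.** Every monotone submodular instance has a deterministic 1/8-robust universal policy, computable in polynomial time.

Trying a dominant item ahead of denser ones is the "swap item" idea of [2], also used in [3, 4]. The new ingredient in Theorem 1 is the benchmark (1), which permits an induction with no greedy order.

## 2. The tight bound

The two regimes of (1) serve different purposes. The guarantee for $s(O)>C$ lets us recurse after part of the capacity has been spent. The guarantee for $s(O)<C$ is stronger than 1/2. It ensures that a very large item matters to the benchmark only if it carries half the value of a benchmark-optimal set. Such an item is safe to try first.

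### 2.1 Blocks

Fix an order of $I$ by nondecreasing size. The *top* of a nonempty set is its last item in this order. Call $\mathcal F$ *closed* if it contains $\emptyset$ and all singletons, and deleting the top of a nonempty member always gives a member. Any family can be extended to a closed family of size at most $n(|\mathcal F|+1)+1$. We therefore assume that $\mathcal F$ is closed.

For $z>0$, define
$$
\rho(O,z)=\frac{f(O)}{s(O)+\max\{s(O),z\}},\qquad R(z)=\max_{O\in\mathcal F}\rho(O,z).
$$
The maximum ranges over all of $\mathcal F$, including sets with items larger than $z$. A set attaining it is a *maximizer at $z$*.

For each $O$, the function $\rho(O,z)$ is nonincreasing in $z$, and $z\rho(O,z)$ is nondecreasing. Hence
$$
R(z)\text{ is nonincreasing},\qquad zR(z)\text{ is nondecreasing}. \tag{2}
$$

A nonempty set $B\in\mathcal F$ is a *block* if

- $B$ is a maximizer at $s(B)$, that is, $f(B)=2s(B)R(s(B))$; and
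- some $a\in B$, called a *lead* of $B$, satisfies $f(a)\ge f(B)/2$.

**Lemma 7.** Let $O$ be a nonempty maximizer at $z$, and suppose its top $o$ has $s(o)\ge z$. Then $O$ or $\{o\}$ is a block.

*Proof.* Put $r=R(z)$. Since $s(O)\ge z$, we have $f(O)=2r\,s(O)$, so $\rho(O,s(O))=r$. By (2), $R$ equals $r$ on the whole interval $[z,s(O)]$, which contains $s(o)$.

Let $M=O-o\in\mathcal F$ and $m=s(M)$. By the definition of $R$ and submodularity,
$$
f(M)\le r\,(m+\max\{m,z\}),\qquad f(o)\ge f(O)-f(M).
$$

If $m\le s(o)$, then $f(M)\le r(m+s(o))=f(O)/2$. Thus $f(o)\ge f(O)/2$, and $O$ is a block.

If $m>s(o)$, then $f(M)\le2rm$, so $f(o)\ge2r\,s(o)$. Thus $\{o\}$ is a maximizer at $s(o)$, and it is a block. ∎

If $I\ne\emptyset$, blocks exist: apply Lemma 7 to a nonempty maximizer at the smallest item size. Choose a block $B$ of **maximum size**, and put
$$
t=s(B),\qquad v=f(B)=2tR(t).
$$

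**Lemma 8.** For every $z\ge t$, there is a maximizer $O$ at $z$ such that every item of $O$ has size at most $z$, and $t\,f(O)\le v\,s(O)$.

*Proof.* Suppose $X\in\mathcal F$ has size $x<t$. The ratio $(x+t)/(x+z)$ is nondecreasing in $x$, so
$$
\rho(X,z)=\rho(X,t)\,\frac{x+t}{x+z}\le\frac v{2t}\cdot\frac{2t}{t+z}=\rho(B,z).
$$
Hence some maximizer $O$ at $z$ has $s(O)\ge t$. For this set,
$$
\frac{f(O)}{2s(O)}=\rho(O,t)\le R(t)=\frac v{2t}.
$$
If $O$ had an item larger than $z$, Lemma 7 would give a block larger than $z\ge t$. This contradicts the choice of $B$. ∎

### 2.2 The policy

If $I=\emptyset$, stop. Otherwise, compute a block $B$ of maximum size and a lead $a$ of $B$.

1. Try $a$. If it does not fit, recurse on $I-a$ with the family $\{O\in\mathcal F:a\notin O\}$.
2. If $a$ fits, try the other items of $B$ in any order. If one does not fit, stop.
3. If all of $B$ fits, recurse on $I\setminus B$ with
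$$
f_B(X)=f(B\cup X)-f(B),\qquad\mathcal F_B=\{O\setminus B:O\in\mathcal F\}.
$$

The function $f_B$ is normalized, monotone and submodular. The family in step 1 is clearly closed.

The family $\mathcal F_B$ is closed as well. Let $o$ be the top of $O\setminus B$. Repeatedly deleting tops from $O$ shows that the set $O'$ of its items preceding $o$ belongs to $\mathcal F$. Then $(O\setminus B)-o=O'\setminus B\in\mathcal F_B$.

There are at most $n$ recursive calls, and the family never grows. Each call finds $B$ by comparing all pairs of members of its family. The running time is therefore polynomial in $n$ and $|\mathcal F|$.

### 2.3 Proof of Theorem 1

We use induction on $n$. The case $n=0$ is trivial.

If $s(a)>C$, no set to which (1) applies contains $a$. The claim then follows from the induction hypothesis in step 1.

Now suppose $s(a)\le C$. We prove $\mathrm{ALG}(C)\ge C\,R(C)$, which implies (1).

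**Case $C<t$.** The policy packs $a$. By (2),
$$
\mathrm{ALG}(C)\ge f(a)\ge v/2=tR(t)\ge C\,R(C).
$$

**Case $t\le C\le2t$.** The policy packs $B$. By (2),
$$
\mathrm{ALG}(C)\ge v=2tR(t)\ge C\,R(C).
$$

**Case $C>2t$.** The policy packs $B$ and recurses with capacity $z=C-t>t$. Let $O$ be the maximizer at $z$ from Lemma 8, and put $d=s(O)+\max\{s(O),z\}$.

All items of $O\setminus B$ have size at most $z$, so the induction hypothesis applies to this set. Its size is at most $s(O)$, and monotonicity gives $f_B(O\setminus B)\ge\max\{0,f(O)-v\}$. Therefore
$$
\mathrm{ALG}(C)\ \ge\ v+\frac zd\,\bigl(f(O)-v\bigr)\ =\ \frac{z\,f(O)+(d-z)\,v}{d}.
$$
Since $d-z\ge s(O)$, Lemma 8 gives $(d-z)v\ge t\,f(O)$. Consequently,
$$
\mathrm{ALG}(C)\ \ge\ (z+t)\,\frac{f(O)}d\ =\ C\,R(z)\ \ge\ C\,R(C).\qquad∎
$$

### 2.4 Proof of Corollary 3

Let $A(c)$ be the offline algorithm's solution for an integer capacity $c$, with $A(0)=\emptyset$ and $A(s(I))=I$. Consider all targets
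$$
V=\gamma f(e)(1+\varepsilon)^j,\qquad e\in I,\quad j=0,1,\dots,\lfloor\log_{1+\varepsilon}n\rfloor,
$$
that satisfy $0<V\le f(I)$. For each target, bisection finds an integer $c_V$ with
$$
f(A(c_V-1))<V\le f(A(c_V)).
$$
This does not require $f(A(c))$ to be monotone in $c$. Apply Theorem 1 to the polynomial-size family of sets $A(c_V)$.

Fix $C$ with $\mathrm{OPT}(C)>0$. The most valuable item $e$ of size at most $C$ satisfies $f(e)\le\mathrm{OPT}(C)\le nf(e)$. Hence some target satisfies
$$
\gamma\,\mathrm{OPT}(C)/(1+\varepsilon)\le V\le\gamma\,\mathrm{OPT}(C).
$$
If $c_V>C$, then $c_V-1\ge\lfloor C\rfloor$. This gives $f(A(c_V-1))\ge\gamma\,\mathrm{OPT}(C)\ge V$, a contradiction. So $A(c_V)$ fits, and $\mathrm{ALG}(C)\ge V/2$. ∎

## 3. Polynomial time for general submodular functions

We prove Theorem 4. We take the items in greedy order and insert each into the policy at the last position where it meets a deadline. The choice of position is inspired by the analysis of Greedy+Max [7].

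Let $\varphi=(1+\sqrt5)/2$ and $K=\varphi^2$. Then $K-1=\varphi$ and $1-1/K=1/\varphi$. The target ratio is $1/K$. We may assume $f(I)>0$.

### The benchmark

Ignoring the capacity, repeatedly choose an item $e_k$ maximizing $f(e\mid S_{k-1})/s(e)$, where $S_k=\{e_1,\dots,e_k\}$. Stop after $m$ steps, when all marginal values are zero. Put
$$
w(e_k)=f(e_k\mid S_{k-1}),\qquad\lambda_k=\frac{w(e_k)}{s(e_k)},\qquad H_k=f(S_k),\qquad\lambda_{m+1}=0.
$$

Submodularity gives three standard facts. The $\lambda_k$ are nonincreasing. Every $X\subseteq S_m$ has $f(X)\ge w(X):=\sum_{e\in X}w(e)$. Every $O\subseteq I$ has $f(O)\le H_{k-1}+\lambda_ks(O)$ for all $k\le m+1$. Thus
$$
\Gamma(C):=\frac1K\min_{1\le k\le m+1}\bigl(H_{k-1}+\lambda_kC\bigr)\ \ge\ \frac{\mathrm{OPT}(C)}K .
$$
The function $\Gamma$ is continuous and nondecreasing, $\Gamma(0)=0$, and $\Gamma(C)/C$ is nonincreasing.

### The construction

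The *main list* of a policy is the sequence it tries when everything fits. We build policies $P_k$ that use only items of $S_k$ and whose main lists are orderings of $S_k$. They satisfy the following invariant.

> If the first item of $P_k$ fits, then $P_k$ packs weight at least $\min\{H_k,\Gamma(C)\}$.

The policy $P_1$ tries $e_1$.

Suppose $P_{k-1}$ has been built, and put $H=H_{k-1}$. If $\Gamma\le H$ everywhere, the construction ends. This happens at the latest when $k-1=m$.

Otherwise, let $C^*$ be the largest capacity with $\Gamma(C^*)=H$, and put $r=H/C^*$. We need three observations.

- **(a)** $\Gamma(y)\le ry$ for all $y\ge C^*$, because $\Gamma(y)/y$ is nonincreasing.
- **(b)** Every item of $S_k$ has weight at least $\varphi r$ per unit of size. Indeed, $KH\le H+\lambda_kC^*$, so $\lambda_k\ge\varphi r$.
- **(c)** Every item $e_l\in S_{k-1}$ has size at most $C^*/K$. Indeed, $\Gamma(Ks(e_l))\le H_{l-1}/K+w(e_l)\le H$.

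Let $b_1,\dots,b_{k-1}$ be the main list of $P_{k-1}$, and let $t_i=s(\{b_1,\dots,b_i\})$. Let $j\in\{0,\dots,k-1\}$ be the largest index with $t_j+s(e_k)\le C^*$. If there is none, let $j=0$.

The policy $P_k$ follows $P_{k-1}$, with one change. Once the first $j$ attempts have all succeeded, it tries $e_k$. If $e_k$ does not fit, it resumes $P_{k-1}$. If $e_k$ fits, it tries $b_{j+1},\dots,b_{k-1}$ in order and stops at the first failure.

### The invariant is preserved

The item $e_k$ is packed exactly when $C\ge t_j+s(e_k)$.

Suppose the first item of $P_k$ fits but $e_k$ is not packed. Then $j\ge1$, so $C<t_j+s(e_k)\le C^*$. The policies $P_k$ and $P_{k-1}$ have the same first item and the same outcome. Its weight is at least $\min\{H,\Gamma(C)\}=\Gamma(C)$.

Suppose $e_k$ is packed. If nothing fails, the packed weight is $H_k$. Otherwise, some $b_{i+1}$ with $i\ge j$ fails. Put $y=t_{i+1}+s(e_k)$. Then $y>C$, and $y>C^*$ by the choice of $j$. By (c), the packed size is
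$$
y-s(b_{i+1})\ge y\,(1-1/K)=y/\varphi.
$$
By (b) and (a), the packed weight is at least $ry\ge\Gamma(y)\ge\Gamma(C)$.

This proves the invariant. The last policy constructed therefore packs value at least $\Gamma(C)\ge\mathrm{OPT}(C)/K$ whenever its first item fits. If that item does not fit, delete it and rebuild on the remaining items. This leaves $\mathrm{OPT}(C)$ unchanged.

Each insertion adds at most $n$ nodes to the decision tree, and there are at most $n$ rebuilds. The policy runs in polynomial time and uses $O(n^3)$ value queries. ∎

## 4. Randomization beats one half

In this section $f$ is additive, and items of value zero are ignored. We prove Theorem 5.

### 4.1 The policy

Fix an order of the items by nonincreasing density $f(e)/s(e)$. We mix three policies.

**Policy G** tries all items in this order.

**Policy D** is an adaptive variant of the policy of [2]. Call an item of the current list *heavy* if its value is at least the total value of its predecessors. The first item is always heavy. Try the last heavy item. If it does not fit, delete it from the list and repeat. If it fits, try the remaining items in density order.

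**Policy T** uses the standard device of randomly shifted geometric classes. Draw $\theta$ uniformly from $[0,1)$, and give item $e$ the class $\lfloor\log_{3/2}f(e)-\theta\rfloor$. Sort the items by decreasing class, and within a class by increasing size. Try them in this order until one fits. Then run D on the untried items.

We run G and D with probability $5/14$ each, and T with probability $2/7$.

### 4.2 Analysis

Fix $C$ with $\mathrm{OPT}(C)>0$, and scale so that $\mathrm{OPT}(C)=1$. Let $O$ be an optimal set, let $o$ be its most valuable item, and put $x=f(o)$. We also write $G,D,T$ for the values packed by the three policies.

**Lemma 9.** We have $D\ge1/2$, $\;G+D\ge1$, and $G\ge1-x$.

*Proof.* Let $a$ be the first item that D packs, and let $L$ be its list at that time. Every deleted item is larger than $C$, so the deletions affect neither G nor the optimum. Let $P$ be the longest prefix of $L$ that fits. If $P=L$, both policies are optimal.

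Otherwise, let $e$ be the item after $P$. Since $P+e$ is a density prefix of size greater than $C$, we have $f(P)+f(e)\ge1$. Policy G packs $P$.

If $a\in P$, then D packs $P$ too. In this case $e$ is not heavy, so $f(P)>f(e)$. If $a\notin P$, then $a$ is heavy and equals or follows $e$, so $f(a)\ge\max\{f(P),f(e)\}$. In both cases $D\ge\max\{f(P),f(e)\}$, which proves the first two inequalities.

The third inequality is trivial if G packs all of $O$. Otherwise, let $o'$ be the first item of $O$ that G discards, and let $A$ be the set packed at that time. Then $s(A+o')>s(O)$. Every item of $A+o'$ is at least as dense as every item of $O\setminus(A+o')$. Hence $f(A)+f(o')\ge1$. ∎

Put $\xi=\min\{x,1/2\}$ and $c=1/(2\ln(3/2))>1.233$.

**Lemma 10.** $\mathbb E[T]\ge c\,\xi$.

*Proof.* The class of $o$ consists of the values in $[qx,\tfrac32qx)$, where $q=(2/3)^u$ and $u$ is uniform on $[0,1)$. Let $a$ be the first item that T packs. Its class is at least that of $o$.

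If its class is higher, then $T\ge\tfrac32qx$.

If its class is the same, then $f(a)\ge qx$ and $s(a)\le s(o)$. The remaining capacity holds $O-a$ if $a\in O$, and it holds $O-o$ otherwise. In each case this set consists of untried items and has value at least $1-x$. Since D is 1/2-robust by Lemma 9, we get $T\ge qx+(1-x)/2$.

Therefore
$$
T\ge\min\Bigl\{\tfrac32qx,\ qx+\tfrac12(1-x)\Bigr\}.
$$
For $x\le1/2$, the minimum is the first term. Both terms increase with $x$, because $q>1/2$. Thus $T\ge\tfrac32q\,\xi$ for every $x$. Finally, $\mathbb E[\tfrac32q]=c$. ∎

Lemma 9 gives $G+D\ge\max\{1,\tfrac32-x\}=\tfrac32-\xi$. The expected value of the mixture is therefore at least
$$
\frac5{14}\Bigl(\frac32-\xi\Bigr)+\frac27\,c\,\xi.
$$
This is affine in $\xi\in[0,1/2]$. Its endpoint values are $15/28>0.535$ and $5/14+c/7>0.533$. This proves the first part of Theorem 5.

### 4.3 The upper bound

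We adapt the instance of [2], in which all sizes are nearly equal. For $i=1,\dots,N$, take two items of type $i$, with value and size
$$
v_i=\frac12+\frac i{2N},\qquad1+\delta_i,\quad\text{where }\delta_i=3^{\,i-N-1}.
$$
Consider an $\alpha$-robust randomized policy. Let $X$ be the value of the first item it tries, and put $\mu=\mathbb E[X]$. This item fits at every capacity used below.

At capacity $1+\delta_N$, only one item can be packed and the optimum is 1. Hence $\mu\ge\alpha$.

At capacity $2+2\delta_j$, the optimum is at least $2v_j$. At most two items fit, and an item of type greater than $j$ fits with no other item. Hence
$$
2\alpha v_j\le\mu+v_j\Pr[X\le v_j].
$$
It follows that, as $N\to\infty$,
$$
1-\mu=\frac1{2N}\sum_{j=1}^{N-1}\Pr[X\le v_j]\ \ge\ \frac1{2N}\sum_{j=1}^{N-1}\Bigl(2\alpha-\frac\mu{v_j}\Bigr)=\alpha-\mu\ln2-o(1).
$$
Using $\mu\ge\alpha$, we obtain $\alpha(2-\ln2)\le1+o(1)$. ∎

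## 5. A deterministic universal policy

We prove Theorem 6 by replacing $f$ with a single additive lower bound that is good at all capacities.

For weights $w\ge0$, let $\mathrm{LP}_w(C)$ be the fractional knapsack optimum for capacity $C$, over the items of size at most $C$. We use the following result, established in the proof of the 2-robustness theorem in [2, Section 3].

> For additive weights $w$, one can compute in polynomial time a universal policy that, for every $C$, packs at least the weight of the modified greedy solution.

The modified greedy algorithm sorts the items of size at most $C$ by density. It returns the better of the longest fitting prefix and the next item, if there is one. Its weight is thus at least $\mathrm{LP}_w(C)/2$. Theorem 6 now follows from the next lemma.

**Lemma 11.** With $O(n^2)$ value queries, one can compute weights $w\ge0$ such that $w(X)\le f(X)$ for all $X$, and $\mathrm{LP}_w(C)\ge\mathrm{OPT}(C)/4$ for all $C$.

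*Proof.* Start with $S_0=\emptyset$, and write $H_k=f(S_k)$. While some item has positive marginal value, choose among those items an $e_k$ minimizing
$$
\tau_k(e)=s(e)\max\Bigl\{1,\ \frac{H_{k-1}}{f(e\mid S_{k-1})}\Bigr\}.
$$
Put $S_k=S_{k-1}+e_k$ and $w(e_k)=f(e_k\mid S_{k-1})$. Items never chosen get weight zero. Submodularity and monotonicity give $w(X)\le f(X)$.

Fix $C>0$. Let $k\ge0$ be the largest index such that $\tau_i(e_i)\le C$ for all $i\le k$. By the maximality of $k$, every item $e$ with $s(e)\le C$ has $f(e\mid S_k)\le H_ks(e)/C$. Summing over an optimal set gives $\mathrm{OPT}(C)\le2H_k$.

For $i\le k$, the inequality $\tau_i(e_i)\le C$ gives $s(e_i)\le C$ and
$$
\frac{w(e_i)}{s(e_i)}\ \ge\ \frac{\max\{w(e_i),H_{i-1}\}}C\ \ge\ \frac{H_i}{2C}. \tag{3}
$$

Fill the fractional knapsack in the order $e_k,e_{k-1},\dots,e_1$. If all these items fit, then $\mathrm{LP}_w(C)\ge H_k$.

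Otherwise, let $e_i$ be the first item that does not fit completely. The items packed before it have total weight $d=H_k-H_i$. By (3), each has density at least $H_i/C$, so together they occupy at most $Cd/H_i$. Filling the remaining space with $e_i$ gives
$$
\mathrm{LP}_w(C)\ \ge\ d+\Bigl(1-\frac d{H_i}\Bigr)\frac{H_i}2\ =\ \frac{H_k}2\ \ge\ \frac{\mathrm{OPT}(C)}4.\qquad∎
$$

## 6. What remains open

Corollary 2 determines the optimal deterministic ratio. We have not shown that 1/2 is attainable with polynomially many value queries. The best ratio under that restriction lies between $(3-\sqrt5)/2$ and $1/2$. Corollary 3 closes this gap, up to $\varepsilon$, whenever the offline problem has an approximation scheme. Weighted matroid rank functions are one example [1].

The optimal randomized ratio for additive objectives lies between 0.533 and 0.766. We do not know whether randomization beats 1/2 for all submodular objectives, or whether universal policies can attain 1/2 for them.
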